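\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\renewcommand{\d}{\mathrm{d}}
\newcommand{\bd}{\bar{\mathrm{d}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\tint}{{\textstyle\int}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\title{Hamiltonian structures and the classification of\\
Lagrangian multiforms of arbitrary degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

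\begin{document}
\maketitle

\begin{abstract}
\noindent
A Lagrangian multiform describes a hierarchy of differential equations by a $d$-form whose action is critical on every $d$-dimensional submanifold. Vermeeren obtained Hamiltonian structures from two special types of Lagrangian 2-forms. We remove the restrictions on the degree and on the coefficients, and we prove a converse. For an evolutionary hierarchy in $n$ space dimensions, Lagrangian $(n+1)$-forms modulo trivial ones correspond bijectively to invariant pre-symplectic operators. Forms of other degrees are classified by a Lie algebra cohomology. We determine the full exterior derivative on solutions and find that involutivity of the Hamiltonians does not always imply closedness. In one space dimension, if some flow has order at least two and an invertible leading coefficient, then a non-degenerate Lagrangian 2-form is automatically compatible with every other one. As an example we show that the Lagrangian 2-forms of the potential Korteweg-de Vries hierarchy, modulo trivial ones, form a space of dimension exactly two.
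\end{abstract}

\section{Introduction}

An integrable equation usually belongs to a hierarchy of commuting flows. The Hamiltonian description of such a hierarchy consists of a symplectic or Poisson structure and a family of Hamilton functions in involution. The variational description, introduced by Lobb and Nijhoff \cite{LN}, consists of a $d$-form on the space of all independent variables. It is known as a \emph{Lagrangian multiform} or \emph{pluri-Lagrangian} structure. It is natural to ask whether the two descriptions contain the same information.

For ODEs, where $d=1$, they were related by Suris \cite{Suris}; see also \cite{CH}. The case $d=2$ was treated for the potential KdV hierarchy in \cite{SV}, and more generally by Vermeeren \cite{V}. He assumed that the coefficients of $\d x\wedge\d t_j$ are linear in the velocities, or that one of them is quadratic, and derived a Hamiltonian structure. He also showed that the Poisson brackets of the Hamiltonians are the integrals of the coefficients of $\d x\wedge \d t_i\wedge\d t_j$ in $\d\cL$. Two problems were left open in \cite{V}: the extension to forms of any degree, and a variational description of bi-Hamiltonian hierarchies.

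Other work has concentrated on constructions and on the case $d=2$. Multiforms were built from variational symmetries in \cite{SNC,PV}, and a 3-form for the KP hierarchy was given in \cite{SNCKP}. A covariant Hamiltonian formalism was developed in \cite{CS}. Recently, Vergallo and Vermeeren \cite{VV} constructed a pair of Lagrangian 2-forms from a bi-Hamiltonian hierarchy in which one operator has constant coefficients. Yanagida \cite{Y} studied closed forms on the solutions of the (modified) KdV hierarchy by cohomological means.

The goal of this paper is to describe \emph{all} Lagrangian multiforms of a given hierarchy in Hamiltonian terms. Our results are the following.
\begin{enumerate}
\item A Lagrangian $d$-form of any degree, with arbitrary coefficients, gives a pre-symplectic Hamiltonian structure for every choice of $d-1$ space variables (Theorem \ref{thm-ham}). The hierarchy need not be evolutionary. This solves the first problem of \cite{V}.
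\item Modulo trivial forms, Lagrangian $d$-forms are classified by their symplectic data (Theorem \ref{thm-class}). For an evolutionary hierarchy with $d-1$ space variables the classes are exactly the invariant pre-symplectic operators (Theorem \ref{thm-evol}). For PDEs of first order in time, each class contains a form whose Euler-Lagrange equations are equivalent to the hierarchy (Theorem \ref{thm-normal}).
\item The Poisson brackets account for only a part of $\d\cL$. The other parts can be nonzero when the Hamiltonians are in involution, and no equivalent form removes them (Theorems \ref{thm-C} and \ref{thm-closed}).
\item In one space dimension, under a condition on the leading coefficient of one flow, pairs of Lagrangian 2-forms are the same thing as bi-symplectic structures (Theorem \ref{thm-pair} and Corollary \ref{cor-pair}). This removes the constant-coefficient assumption from the construction of \cite{VV} and supplies its converse.
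\end{enumerate}

Section \ref{sec-pluri} fixes the setting. Section \ref{sec-general} deals with general hierarchies and Section \ref{sec-evol} with evolutionary ones. The methods we borrow from the inverse problem of the calculus of variations are discussed in Section \ref{sec-compare}. Some standard facts about the variational bicomplex are proved in Appendix \ref{sec-app}, in the form in which we need them.

\section{Hierarchies and their Lagrangian forms}
\label{sec-pluri}

\subsection{The variational bicomplex of a hierarchy}

Multi-time is $M=\R^N$, with coordinates $y_1,\ldots,y_N$. The field $u$ has finitely many real components. Its jet coordinates are denoted by $u_I$, where $I$ is a multi-index and the component index is suppressed. By a \emph{function} we mean a smooth function of finitely many jet coordinates, with no explicit dependence on $y$.

Let $\Lambda^{p,q}$ be the space of finite sums of forms
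\[ f\,\delta u_{I_1}\wedge\cdots\wedge\delta u_{I_p}\wedge \d y_{\mu_1}\wedge\cdots\wedge\d y_{\mu_q}, \]
and put $\Lambda^{p,q}=0$ for $q<0$. The vertical differential $\delta$ is the exterior derivative in the jet coordinates. The total derivatives $D_\mu$ act on forms as derivations commuting with $\delta$. The horizontal differential is $\d=\sum_\mu \d y_\mu\wedge D_\mu$. We have $\d^2=\delta^2=\d\delta+\delta\d=0$; see \cite{A}.

\begin{definition}
A \emph{hierarchy} is a system of equations of the following kind. The jet coordinates are divided into \emph{parametric} ones, denoted by $z$, and \emph{principal} ones. The parametric coordinates range over a set $U$, defined by confining finitely many of them to a non-empty open convex set. The principal coordinates are unrestricted. For each principal coordinate there is an equation
\[ e_I := u_I-\bar u_I(z)=0, \]
and the ideal $\cI$ generated by the $e_I$ is stable under all $D_\mu$.
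\end{definition}

In other words, the system is in solved form and includes all its differential consequences.

\begin{example}
For commuting evolution equations $u_{t_j}=K_j[u]$, the parametric coordinates are $u$ and its $x$-derivatives. For the Boussinesq hierarchy, which has an equation of second order in $t_1$, one adds $u_{t_1}$ and its $x$-derivatives. For the sine-Gordon equation $u_{xy}=\sin u$ together with its symmetry $u_t=u_{xxx}+\frac12u_x^3$, one takes $u$ and its pure $x$- and $y$-derivatives. The set $U$ allows for conditions such as $u_x>0$ in the Schwarzian KdV hierarchy.
\end{example}

We use two operations, which should be kept apart. First, we write $\alpha\equiv\beta$ if all coefficients of $\alpha-\beta$ lie in $\cI$. This relation is preserved by $\d$, but not by $\delta$. Second, the \emph{restriction} $\bar\alpha$ is obtained by substituting $\bar u_I(z)$ for every principal $u_I$, both in the coefficients and in the $\delta u_I$. If $\alpha\equiv0$ then $\bar\alpha=0$.

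The restricted forms are the forms in $z$, $\delta z$ and $\d y$. They make up subspaces $\bar\Lambda^{p,q}\subset\Lambda^{p,q}$. The kernel of restriction is generated by the $e_I$ and $\delta e_I$, so it is stable under $\delta$ and $D_\mu$. Hence $D_\mu$ and $\d$ induce operators $\bar D_\mu$ and $\bd$ on restricted forms. The operator $\bar D_\mu$ is the Lie derivative along the vector field
\[ \xi_\mu=\sum_z(\bar D_\mu z)\frac{\partial}{\partial z}, \]
which generates the $y_\mu$-flow. These vector fields commute. If $\iota_\mu$ denotes contraction with $\xi_\mu$, then
\begin{equation}\label{cartan}
\bar D_\mu=\iota_\mu\delta+\delta\iota_\mu,\qquad \bar D_\mu\iota_\nu=\iota_\nu\bar D_\mu .
\end{equation}

The following lemma is proved in Appendix \ref{sec-app}.

\begin{lemma}\label{lem-basic}\leavevmode
\begin{enumerate}
\item[(a)] A $\delta$-closed form in $\bar\Lambda^{p,q}$ lies in $\delta\bar\Lambda^{p-1,q}$ if $p\geq1$, and has constant coefficients if $p=0$.
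\item[(b)] If $\alpha\in\Lambda^{1,q}$ with $q<N$ and $\d\alpha\equiv0$, then $\alpha\equiv\d\beta$ for some $\beta\in\Lambda^{1,q-1}$.
\item[(c)] If $\alpha\in\Lambda^{1,q}$ and $\bar\alpha=0$, then $\alpha\equiv\delta\zeta$ for some $\zeta\in\cI\Lambda^{0,q}$.
\item[(d)] If $\zeta\in\Lambda^{0,q}$ satisfies $\bar\zeta=0$ and $\delta\zeta\equiv0$, then $\zeta\in\cI^2\Lambda^{0,q}$.
\end{enumerate}
\end{lemma}

\subsection{Lagrangian \texorpdfstring{$d$}{d}-forms}

Throughout the paper we assume $1\leq d<N$. A field is \emph{critical} for $\cL\in\Lambda^{0,d}$ if, for every compact oriented $d$-dimensional submanifold $\Gamma\subset M$, the action $\int_\Gamma\cL$ is stationary under all variations whose jets vanish on $\partial\Gamma$. This is the case if and only if all coefficients of $\delta\d\cL$ vanish on the field (see \cite{SV,SNC} and Proposition \ref{prop-critical}). These conditions are the \emph{multi-time Euler-Lagrange equations}.

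\begin{definition}\label{def-lag}
A \emph{Lagrangian $d$-form for a hierarchy} is a form $\cL\in\Lambda^{0,d}$ with $\delta\d\cL\equiv0$. It is \emph{trivial} if
\[ \cL=\d\eta+c+\cQ , \]
where $\eta\in\Lambda^{0,d-1}$, the form $c$ has constant coefficients, and $\cQ\in\cI^2\Lambda^{0,d}$. Two Lagrangian forms are \emph{equivalent} if their difference is trivial. The vector space of equivalence classes is denoted by $\fL^d$.
\end{definition}

Thus we ask that the multi-time Euler-Lagrange equations be consequences of the hierarchy. The reverse implication is the subject of Theorem \ref{thm-normal}. As in \cite{V}, closedness is not part of the definition. Note that a form $\cQ$ that is quadratic in the equations satisfies $\delta\d\cQ\equiv0$ whatever the hierarchy is, which is why we regard it as trivial.

\section{Hamiltonian structure of Lagrangian \texorpdfstring{$d$}{d}-forms}
\label{sec-general}

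\subsection{From Lagrangian forms to Hamiltonian systems}

Let $\cL$ be a Lagrangian $d$-form for a hierarchy. By Lemma \ref{lem-basic}(b) there is a form $\Theta\in\Lambda^{1,d-1}$ such that
\begin{equation}\label{Theta}
\delta\cL\equiv\d\Theta,\qquad\text{and hence}\qquad \delta\bar\cL=\bd\bar\Theta .
\end{equation}
Following \cite{CS}, we call $\Omega=\delta\bar\Theta$ the \emph{symplectic multiform}. It lies in the space
\[ Z^{d-1},\qquad\text{where}\quad Z^q=\{\alpha\in\bar\Lambda^{2,q}\mid\delta\alpha=0\}, \]
and it satisfies $\bd\Omega=-\delta^2\bar\cL=0$. So it has a class in the cohomology of the complex $(Z,\bd)$.

Again by Lemma \ref{lem-basic}(b), any other choice of $\Theta$ is congruent to $\Theta+\d\gamma$ for some $\gamma$. This changes $\Omega$ by $-\bd\delta\bar\gamma\in\bd Z^{d-2}$. For a trivial form we can take $\Theta=-\delta\eta$, which gives $\Omega=0$. We therefore have a well-defined linear map
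\begin{equation}\label{map}
\fL^d\to H^{d-1}(Z,\bd):\quad[\cL]\mapsto[\Omega].
\end{equation}

Now choose any $n=d-1$ of the coordinates as space variables $x_1,\ldots,x_n$, and call the others $t_1,\ldots,t_{N-n}$. The indices $i,j$ refer to the times. We put $\vol=\d x_1\wedge\cdots\wedge\d x_n$. The space of \emph{functional $p$-forms} is
\[ \cF^p=\bar\Lambda^{p,0}\Big/\sum_{a=1}^n\bar D_{x_a}\bar\Lambda^{p,0}, \]
and the class of $\alpha$ is written as a formal integral $\int\alpha$. The operators $\delta$, $\iota_j$ and $\bar D_j$ commute with the $\bar D_{x_a}$, so they act on functional forms. Write
\[ \cL=\sum_jL_j\,\d t_j\wedge\vol+\cdots,\qquad \bar\Theta=\theta\wedge\vol+\cdots, \]
where the omitted terms contain more time differentials than those shown. For $d=2$, our ordering $\d t_j\wedge\d x$ differs from that of \cite{V} by an overall sign of $\cL$.

\begin{thm}\label{thm-ham}
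Let $\cL$ be a Lagrangian $d$-form for any hierarchy. For any choice of $d-1$ space variables, put
\[ \omega=\tint\delta\theta,\qquad H_j=-\tint\left(\iota_j\theta+\bar L_j\right). \]
Then $\omega$ is pre-symplectic, i.e.\ $\delta\omega=0$, and depends only on the class of $\cL$. Every flow of the hierarchy is Hamiltonian:
\[ \iota_j\omega=\delta H_j,\qquad\bar D_j\omega=0 . \]
\end{thm}

\begin{proof}
Clearly $\delta\omega=0$. The form $\delta\theta$ is the coefficient of $\vol$ in $\Omega$. Adding a $\bd$-exact form to $\Omega$ changes this coefficient by $x$-derivatives, so $\omega$ depends only on $[\Omega]$.

Compare the coefficients of $\d t_j\wedge\vol$ in $\delta\bar\cL=\bd\bar\Theta$. The term $\theta\wedge\vol$ contributes $-\bar D_j\theta$, and the other terms of $\bar\Theta$ contribute $x$-derivatives. Hence
\begin{equation}\label{first}
\tint\delta\bar L_j=-\tint\bar D_j\theta .
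\end{equation}
By Equation \eqref{cartan} the right hand side equals $-\iota_j\omega-\delta\int\iota_j\theta$. This gives $\iota_j\omega=\delta H_j$, and then $\bar D_j\omega=\delta\iota_j\omega=0$.
\end{proof}

As usual for a pre-symplectic form, the Poisson bracket of two Hamiltonians is
\[ \{H_j,H_i\}=\iota_j\iota_i\omega=\bar D_jH_i . \]

\begin{example}\label{ex-first-order}
Suppose that the jet coordinates occurring in the $L_j$ contain at most one time derivative each. Modulo $x$-derivatives and $\cI$, the coefficient of $\vol$ in $\Theta$ can be written uniquely as $\sum_Ba_B\cdot\delta u_B$, where the multi-indices $B$ contain only times. If the longest $B$ with $a_B\not\equiv0$ were non-empty, then by Equation \eqref{Theta} the term $-a_B\cdot\delta u_{Bt_j}$ would occur in $\delta L_j$, which is impossible. So only $\delta u$ occurs, and the coefficient of $\delta u_{t_j}$ gives
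\[ \tint\theta=-\tint\bar p\cdot\delta u,\qquad p=\sum_I(-1)^{|I|}D_I\frac{\partial L_j}{\partial u_{It_j}}, \]
where $I$ runs over spatial multi-indices. For $L_j=p[u]\cdot u_{t_j}-h_j[u]$ we find $\omega=-\int\delta p\wedge\delta u$ and $H_j=\int h_j$. If $L_1=\frac12\alpha[u]u_{t_1}^2-V[u]$, the momentum is $\alpha[u]u_{t_1}$. For $d=2$ these are, up to sign conventions, the structures of \cite[Theorems 4.3 and 4.7]{V}.
\end{example}

\subsection{From symplectic multiforms to Lagrangian forms}

The symplectic multiform determines the Lagrangian form up to equivalence, and it can be prescribed freely.

\begin{thm}\label{thm-class}
For every hierarchy and $1\leq d<N$, the map \eqref{map} is an isomorphism.
\end{thm}

\begin{proof}
All references are to the parts of Lemma \ref{lem-basic}.

To prove surjectivity, let $\Omega\in Z^{d-1}$ with $\bd\Omega=0$. By (a) we have $\Omega=\delta\Theta$ for some $\Theta\in\bar\Lambda^{1,d-1}$. Then $\bd\Theta$ is $\delta$-closed, so $\bd\Theta=\delta\cL_0$ for some $\cL_0\in\bar\Lambda^{0,d}$. The form $\d\Theta-\delta\cL_0$ restricts to zero, so by (c) it is congruent to $\delta\zeta$ for some $\zeta$. Now $\cL=\cL_0+\zeta$ satisfies $\delta\cL\equiv\d\Theta$. It follows that $\delta\d\cL\equiv0$ and that $\Omega$ is a symplectic multiform of $\cL$.

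To prove injectivity, suppose that $\Omega\in\bd Z^{d-2}$. By (a) we can write $\Omega=\delta\bd\gamma$ with $\gamma\in\bar\Lambda^{1,d-2}$. After replacing $\Theta$ by $\Theta-\d\gamma$ we have $\delta\bar\Theta=0$, so $\bar\Theta=\delta\eta_0$ for some $\eta_0\in\bar\Lambda^{0,d-1}$. Applying (c) to $\Theta-\delta\eta_0$, we find $\eta\in\Lambda^{0,d-1}$ with $\Theta\equiv\delta\eta$. The form $\cL_1=\cL+\d\eta$ satisfies
\[ \delta\cL_1\equiv\d\delta\eta+\delta\d\eta=0 . \]
By (a), its restriction is a constant form $c$. By (d), $\cL_1-c\in\cI^2\Lambda^{0,d}$. Hence $\cL$ is trivial.
\end{proof}

\subsection{The exterior derivative on solutions}

Let $C=\bd\bar\cL$, so that $\cL$ is closed on the hierarchy if and only if $C=0$. To express $C$ in terms of $\Omega$ we use the operator $\kappa=\sum_\mu\d y_\mu\wedge\iota_\mu$, where the sum is over all coordinates of multi-time. Equation \eqref{cartan} gives
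\begin{equation}\label{kappa}
\kappa\delta-\delta\kappa=\bd,\qquad\kappa\bd=\bd\kappa .
\end{equation}

\begin{thm}\label{thm-C}
The form $C$ has constant coefficients, depends only on the class of $\cL$, and is given by
\begin{equation}\label{C}
C=\tfrac12\kappa^2\Omega .
\end{equation}
For any choice of $d-1$ space variables, the coefficient $c_{ij}$ of $\d t_i\wedge\d t_j\wedge\vol$ in $C$ satisfies $\int c_{ij}=\{H_j,H_i\}$.
\end{thm}

\begin{proof}
We have $\delta C=0$, so $C$ is constant, as was already noted in \cite{SV,V}. It vanishes for trivial forms. Since $\kappa$ annihilates forms of vertical degree zero, Equations \eqref{Theta} and \eqref{kappa} give
\[ C=\kappa\delta\bar\cL=\kappa\bd\bar\Theta=\bd\kappa\bar\Theta,\qquad
\kappa\Omega=\bd\bar\Theta+\delta\kappa\bar\Theta=\delta(\bar\cL+\kappa\bar\Theta). \]
Therefore $\kappa^2\Omega=\bd(\bar\cL+\kappa\bar\Theta)=2C$.

Contracting Equation \eqref{first} with $\xi_i$ gives $\int\bar D_i\bar L_j=-\int\bar D_j\iota_i\theta$. Hence
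\[ \tint c_{ij}=\tint\left(\bar D_i\bar L_j-\bar D_j\bar L_i\right)=-\bar D_j\tint\left(\iota_i\theta+\bar L_i\right)=\bar D_jH_i . \qedhere \]
\end{proof}

Because $C$ is constant, Equation \eqref{C} may be evaluated at any single point.

\begin{cor}\label{cor-rank}
Suppose that at some point of $U$ the vectors $\xi_1,\ldots,\xi_N$ span a space of dimension at most one. Then every Lagrangian form for the hierarchy is closed on it, and its Hamiltonians are in involution.
\end{cor}

\begin{proof}
At this point $\iota_\mu\iota_\nu\Omega=0$ for all $\mu,\nu$.
\end{proof}

For instance, one solution that is constant, or that depends on a single linear combination of the $y_\mu$, is enough.

\section{Lagrangian forms of evolutionary hierarchies}
\label{sec-evol}

We now fix space variables $x_1,\ldots,x_n$, where $n\geq0$ is at first unrelated to $d$. We call a hierarchy \emph{evolutionary} if there are jet coordinates $w=(w^1,\ldots,w^m)$ whose $x$-derivatives $w_I$, $|I|\geq0$, are pairwise distinct and are exactly the parametric coordinates. The flows are then $\bar D_jw=K_j[w]$. If $w=u$ we say that the hierarchy is \emph{of first order}. The Boussinesq hierarchy is evolutionary with $w=(u,u_{t_1})$.

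\subsection{Classification by pre-symplectic operators}

For an evolutionary hierarchy, $\cF^p$ is the usual space of functional forms in $w$ \cite[Section 5.4]{O}. Each $\omega\in\cF^2$ corresponds to a unique skew-adjoint matrix differential operator $\cE$, through
\[ \iota_X\omega=\tint(\cE X)\cdot\delta w \]
for evolutionary vector fields $X$. We denote Fr\'echet derivatives by a prime. The form $-\int\delta p\wedge\delta w$ corresponds to $\cE=p'^*-p'$. The Hamiltonian equations of Theorem \ref{thm-ham} read $\cE K_j=\delta H_j/\delta w$. The invariance condition $\bar D_j\omega=0$ reads
\begin{equation}\label{invariance}
\bar D_j(\cE)+K_j'^*\cE+\cE K_j'=0,
\end{equation}
where $\bar D_j$ acts on the coefficients of $\cE$.

Let $\cS=\{\omega\in\cF^2\mid\delta\omega=0\}$ be the space of pre-symplectic forms, or operators. Consider forms in the $\d t_j$ with coefficients in $\cS$, with differential $\sum_j\d t_j\wedge\bar D_j$. Their cohomology $H^k(\cS)$ is that of the abelian Lie algebra of the flows, with values in $\cS$. It is zero for $k<0$, and $H^0(\cS)$ is the space of pre-symplectic operators that satisfy Equation \eqref{invariance} for all $j$.

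Let $\d_x=\sum_a\d x_a\wedge D_{x_a}$, and let $Z_x^{p,q}$ be the space of $\delta$-closed forms in $\bar\Lambda^{p,q}$ that contain no $\d t_j$.

\begin{lemma}\label{lem-spatial}
The sequence
\[ 0\to Z_x^{2,0}\xrightarrow{\d_x}\cdots\xrightarrow{\d_x}Z_x^{2,n}\to\cS\to0, \]
in which $\sigma\wedge\vol$ is mapped to $\int\sigma$, is exact. Moreover, a constant $c$ with $\int c=0$ is zero.
\end{lemma}

\begin{proof}
All forms in this proof are restricted and free of time differentials. By Lemma \ref{lem-koszul}, a $\d_x$-closed $(p,q)$-form with $p\geq1$ and $q<n$ is $\d_x$-exact. We claim that for all $p\geq0$ and $q\leq n$,
\begin{equation}\label{claim}
\alpha\in Z_x^{p,q}\text{ is $\d_x$-exact}\quad\Rightarrow\quad\alpha\in\d_xZ_x^{p,q-1}.
\end{equation}
We use induction on $q$. The case $q=0$ is trivial. If $\alpha=\d_x\beta$, then $\delta\beta\in Z_x^{p+1,q-1}$ is $\d_x$-closed, hence $\d_x$-exact. By the induction hypothesis and Lemma \ref{lem-basic}(a), $\delta\beta=\d_x\delta\gamma$ for some $\gamma$. Then $\beta+\d_x\gamma$ is a $\delta$-closed primitive of $\alpha$, which proves the claim.

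The case $p=2$ gives exactness at each $Z_x^{2,q}$. If $\int\sigma\in\cS$, then $\delta\sigma\wedge\vol$ is $\d_x$-exact. By \eqref{claim} it equals $\d_x\delta\gamma$ for some $\gamma$, so $\sigma\wedge\vol+\d_x\gamma\in Z_x^{2,n}$ is a preimage of $\int\sigma$. Finally, if $c\,\vol$ is $\d_x$-exact, then by the case $p=0$ it has a constant primitive, so $c=0$.
\end{proof}

\begin{thm}\label{thm-evol}
For an evolutionary hierarchy with $n$ space variables and $1\leq d<N$, there is an isomorphism
\[ \fL^d\cong H^{d-n-1}(\cS). \]
In particular, all Lagrangian forms of degree $d\leq n$ are trivial. For $d=n+1$, the map $\cL\mapsto\omega$ of Theorem \ref{thm-ham} is a bijection from the classes of Lagrangian forms onto the pre-symplectic operators that are invariant under all flows.
\end{thm}

\begin{proof}
An element of $Z$ is a form in the $\d t_j$ with coefficients in the spaces $Z_x^{2,q}$, and $\bd=\d_x+\sum_j\d t_j\wedge\bar D_j$. Map each coefficient $\sigma\wedge\vol$ to $\int\sigma$, and the coefficients with $q<n$ to zero. This is a chain map to the complex defining $H^\bullet(\cS)$, and it lowers the degree by $n$. By Lemma \ref{lem-spatial} it is surjective, and its kernel is a finite double complex that is exact in the direction of $\d_x$. The kernel is therefore acyclic, so $H^{d-1}(Z,\bd)\cong H^{d-1-n}(\cS)$. Now apply Theorem \ref{thm-class}. For $d=n+1$ the chain map sends $\Omega$ to $\omega$.
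\end{proof}

It follows that the coefficients $L_j$ of a Lagrangian $(n+1)$-form as in Example \ref{ex-first-order} determine all its other coefficients, up to a trivial form. It also follows that the class of such a form holds no information beyond one operator. For $n=1$, write $\Omega=\omega_x\wedge\d x+\sum_j\omega_j\wedge\d t_j$. The additional pre-symplectic forms $\int\omega_j$ obey the cocycle identity $\bar D_i\int\omega_j=\bar D_j\int\omega_i$ instead of an invariance condition. This is in line with the observation in \cite[Section 4.5]{V} that the remaining coefficients of a 2-form do not provide a bi-Hamiltonian structure.

\subsection{From Hamiltonian systems to Lagrangian forms}

The classical Euler-Lagrange equation of $p\cdot u_{t_j}-h_j$ is $\cE(u_{t_j}-K_j)=0$, which is in general weaker than the evolution equation. It was observed in examples, e.g.\ \cite{SV,V,VV}, that the multi-time equations contain the evolution equations themselves. This can always be arranged.

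\begin{thm}\label{thm-normal}
Consider at least two commuting equations $u_{t_j}=K_j[u]$ in $n\geq1$ space variables, and an invariant pre-symplectic operator $\cE$. The corresponding class contains a Lagrangian $(n+1)$-form with
\[ L_j=p[u]\cdot u_{t_j}-h_j[u],\qquad \cE=p'^*-p',\qquad H_j=\tint h_j, \]
whose multi-time Euler-Lagrange equations are equivalent to the equations $u_{t_j}=K_j[u]$.
\end{thm}

\begin{proof}
By Theorem \ref{thm-evol} there are restricted forms $\bar\cL$ and $\bar\Theta$ that satisfy $\delta\bar\cL=\bd\bar\Theta$ and give rise to $\cE$. Adding a $\bd$-exact form to $\bar\Theta$ allows us to integrate by parts in $\theta$, so we may assume $\theta=-p\cdot\delta u$. Put $E_j=u_{t_j}-K_j$, and let $\iota_{E_j}$ be the contraction that replaces $\delta u_I$ by $D_IE_j$ for spatial $I$. Define
\[ \cL_0=\bar\cL-\sum_j\d t_j\wedge\iota_{E_j}\bar\Theta . \]
We have $D_j\delta u_I=\bar D_j\delta u_I+\delta D_IE_j$, and $D_jf\equiv\bar D_jf$ for functions $f$ of the parametric coordinates. Hence
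\[ \d\bar\Theta\equiv\bd\bar\Theta+\sum_j\d t_j\wedge\delta\iota_{E_j}\bar\Theta=\delta\cL_0 . \]
So $\cL_0$ is a Lagrangian form in the required class. Its coefficient of $\d t_j\wedge\vol$ is $\bar L_j+p\cdot E_j=p\cdot u_{t_j}-h_j$, where $h_j=p\cdot K_j-\bar L_j$ is a density of $H_j$.

Now let $\cL=\cL_0+\cQ$ with
\begin{equation}\label{Q}
\cQ=\Big(\sum_jE_j\cdot D_jE_j\Big)\,\d t_1\wedge\d t_2\wedge\d x_2\wedge\cdots\wedge\d x_n .
\end{equation}
This changes neither the class nor the $L_j$. The only time derivatives in $\cL_0$ are the $u_{It_j}$ with spatial $I$, and they occur only in terms containing $\d t_j$. Hence $u_{x_1t_jt_j}$ does not occur in $\d\cL_0$. The coefficient of $\d t_1\wedge\d t_2\wedge\vol$ in $\d\cQ$ is $\sum_iD_{x_1}(E_i\cdot D_iE_i)$, and its derivative with respect to $u_{x_1t_jt_j}$ is $E_j$. Therefore each $E_j=0$ is one of the multi-time Euler-Lagrange equations. All the others are consequences of these, because $\delta\d\cL\equiv0$.
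\end{proof}

For first order hierarchies, the shape of the coefficients that was assumed in \cite{V} is thus a normal form. The proof also shows why trivial forms have to be discarded. The form \eqref{Q} on its own is closed on solutions and has the hierarchy as its Euler-Lagrange equations, for \emph{any} commuting evolution equations. The mere existence of such a form expresses nothing more than commutativity.

\subsection{Closedness versus involutivity}

Let $d=n+1$. Since $C$ has degree $n+2$, it decomposes as
\[ C=C_2+C_3+\cdots+C_{n+2}, \]
where $C_k$ collects the terms with exactly $k$ time differentials. By Theorems \ref{thm-C} and \ref{thm-evol}, every $C_k$ is determined by the hierarchy and the operator $\cE$.

\begin{thm}\label{thm-closed}
Consider Lagrangian $(n+1)$-forms for evolutionary hierarchies with $n$ space variables.
\begin{enumerate}
\item[(a)] The Hamiltonians are in involution if and only if $C_2=0$. In particular, involutivity is equivalent to closedness if $n=0$ or if there are only two times.
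\item[(b)] If $w$ is scalar and $U$ contains the jet of a constant function, then both involutivity and closedness hold automatically.
\item[(c)] For every $n\geq1$ and $3\leq k\leq n+2$ there is a hierarchy with a Lagrangian form for which $C=C_k\neq0$. Its Hamiltonians are in involution, but no Lagrangian form for this hierarchy with the same operator $\cE$ is closed.
\end{enumerate}
\end{thm}

\begin{proof}
Part (a) follows from Theorem \ref{thm-C} and the last statement of Lemma \ref{lem-spatial}.

At the jet of a constant function, every total $x$-derivative vanishes. So at this point $\xi_{x_a}=0$ and $\xi_{t_j}=K_j\,\partial/\partial w$. Part (b) now follows from Corollary \ref{cor-rank}.

For (c), take $k$ times, a field $u=(u^1,\ldots,u^k)$, and the equations $E_j^a=0$, where $E_j^j=u^j_{t_j}-1$ and $E_j^a=u^a_{t_j}$ for $a\neq j$. Let $\nu$ be a product of $n+2-k$ distinct space differentials, and put
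\[ P=(\d u^1-\d t_1)\wedge\cdots\wedge(\d u^k-\d t_k)\wedge\nu . \]
We have $\d u^a-\d t_a=\d_xu^a+\sum_jE^a_j\,\d t_j$. A term of $P$ with at most one factor $E_j^a$ contains at least $(k-1)+(n+2-k)=n+1$ space differentials, so it vanishes. Hence $P\in\cI^2\Lambda^{0,n+2}$.

On the other hand, when the product defining $P$ is multiplied out, each term containing some $\d u^a$ is $\d$-exact. So there is a form $\cL\in\Lambda^{0,n+1}$ with
\[ \d\cL=P-(-1)^k\,\d t_1\wedge\cdots\wedge\d t_k\wedge\nu . \]
It satisfies $\delta\d\cL=\delta P\equiv0$, and $C$ is the last term on the right. The remaining statements follow from (a) and the fact that $C$ is determined by $\cE$.
\end{proof}

\begin{example}
For $n=1$ and $k=3$ the construction gives
\[ \cL=\sum_{\text{cyclic}}\Big(\tfrac13u^1\,\d u^2\wedge\d u^3+u^2\,\d t_1\wedge\d u^3+u^3\,\d t_1\wedge\d t_2\Big), \]
where the upper indices label the components. Its coefficients $L_j=p\cdot u_{t_j}-h_j$ are linear in the velocities, with
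\[ p=\tfrac13u_x\times u,\qquad h_1=-u^2u^3_x,\qquad h_2=-u^3u^1_x,\qquad h_3=-u^1u^2_x . \]
The operator is $\cE X=X\times u_x$. This is the Marsden-Weinstein structure for vortex filaments \cite{MW}, and the flows are the three translations of the filament. We have $\{H_2,H_1\}=-\int u^3_x=0$, and cyclically. Nevertheless, on solutions
\[ \d\cL=\d t_1\wedge\d t_2\wedge\d t_3 . \]

The degeneracy of $\cE$ is not the cause. The form $\Omega_0=\frac12\sum_a\delta u^a\wedge\delta u_x^a\wedge\d x$ satisfies $\bd\Omega_0=0$ and $\kappa^2\Omega_0=0$. Adding a Lagrangian form of this class leaves $C$ unchanged and gives $\cE X=-D_xX+X\times u_x$, which is invertible as a pseudo-differential operator.
\end{example}

This does not contradict \cite[Theorem 4.11]{V}, which concerns $C_2$ only. It does show that the equivalence of closedness and involutivity, as summarized in the conclusions of that paper, does not extend to multi-component fields without a further hypothesis.

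\subsection{Pairs of Lagrangian 2-forms}
\label{sec-pairs}

Let $n=1$. Two Lagrangian 2-forms for the same hierarchy give two operators $\cE_1$ and $\cE_2$. For a bi-Hamiltonian structure these have to be compatible, which is a nonlinear condition. We show that for a large class of hierarchies it is always satisfied.

Up to and including Corollary \ref{cor-pair}, we assume that the flows and the coefficients of the operators are real analytic on $U$. Let $\cK$ be the field of quotients of such functions. We call $\cE_1$ \emph{non-degenerate} if it is invertible as a matrix pseudo-differential operator over $\cK$. In that case put $R=\cE_1^{-1}\cE_2$. Its Fr\'echet derivative in the direction $X$ is given by
\begin{equation}\label{Rprime}
R'[X]Y=\cE_1^{-1}\big(\cE_2'[X]Y-\cE_1'[X]RY\big).
\end{equation}
The operators are called \emph{compatible} if $R$ is a Nijenhuis (or hereditary) operator \cite{FF,D,VV}. This means that the torsion
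\[ T(X,Y)=R'[RX]Y-R'[RY]X-R\big(R'[X]Y-R'[Y]X\big) \]
vanishes.

Since $R$ is nonlocal, we read this condition in terms of symbols. Let $W$ be the space of formal series $\sum_{e\leq e_0}f_e$, where $f_e\in\cK(\lambda,\mu)^m$ is homogeneous of degree $e$ in the indeterminates $\lambda,\mu$. For $\rho\in\{\lambda,\mu,\lambda+\mu\}$, pseudo-differential operators act on $W\mathrm{e}^{\rho x}$ by
\[ D_x^k(f\mathrm{e}^{\rho x})=\sum_{s\geq0}\binom ks\rho^{k-s}(D_x^sf)\,\mathrm{e}^{\rho x},\qquad k\in\mathbb Z . \]
Then $T$ is a well-defined map $W\mathrm{e}^{\lambda x}\times W\mathrm{e}^{\mu x}\to W\mathrm{e}^{(\lambda+\mu)x}$, and compatibility means that this map is zero. If $R$ is a differential operator, this is the usual condition.

\begin{thm}\label{thm-pair}
Consider an evolutionary hierarchy in one space variable. Suppose that one of its flows $w_t=K[w]$ has order $r\geq2$, and that the matrix $A=\partial K/\partial w_{x^r}$ is invertible over $\cK$. Let $\cE_1$ and $\cE_2$ be the operators of two Lagrangian 2-forms, with $\cE_1$ non-degenerate. Then $R=\cE_1^{-1}\cE_2$ is a recursion operator for every flow, and $\cE_1$ and $\cE_2$ are compatible.
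\end{thm}

\begin{proof}
Let $\bar D_t$ act on $W\mathrm{e}^{\rho x}$ through the coefficients in $\cK$, and put
\[ \nabla=\bar D_t-K',\qquad\widetilde\nabla=\bar D_t+K'^* . \]
Equation \eqref{invariance} says that $\widetilde\nabla\cE=\cE\nabla$ for $\cE=\cE_1,\cE_2$. Hence $\nabla\cE_1^{-1}=\cE_1^{-1}\widetilde\nabla$ and $\nabla R=R\nabla$. The last identity is the defining property of a recursion operator, and its derivation applies to every flow.

Next we show that $T$ is invariant. For any function $f$ we have
\[ \bar D_t(f'[X])=(\bar D_tf)'[X]+f'[\nabla X]. \]
Apply this to the coefficients of $\cE$ and use the Fr\'echet derivative of Equation \eqref{invariance}. The result is
\[ \widetilde\nabla\big(\cE'[X]Y\big)=\cE'[\nabla X]Y+\cE'[X]\nabla Y-\cE K''(X,Y)-(K'^*)'[X]\,\cE Y, \]
where $K''$ is the second Fr\'echet derivative, which is symmetric. We use this formula for both terms of Equation \eqref{Rprime}. The contributions of $(K'^*)'[X]$ cancel, because $\cE_2Y=\cE_1RY$. We are left with
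\[ \nabla\big(R'[X]Y\big)-R'[\nabla X]Y-R'[X]\nabla Y=K''(X,RY)-RK''(X,Y). \]
Denote the right hand side by $S(X,Y)$. The expression
\[ S(RX,Y)-RS(X,Y)=K''(RX,RY)-RK''(RX,Y)-RK''(X,RY)+R^2K''(X,Y) \]
is symmetric in $X$ and $Y$. Since $T$ is the antisymmetrization of $R'[RX]Y-RR'[X]Y$, we obtain
\begin{equation}\label{Tinv}
\nabla T(X,Y)=T(\nabla X,Y)+T(X,\nabla Y).
\end{equation}

By construction, $T$ has an expansion
\[ T(f\mathrm{e}^{\lambda x},g\mathrm{e}^{\mu x})=\sum_{e\leq e_0}T_e(f,g)\,\mathrm{e}^{(\lambda+\mu)x}, \]
where $T_e$ is a bidifferential operator whose coefficients in $\cK(\lambda,\mu)$ are homogeneous of degree $e$. Suppose that $T\neq0$, and choose $e_0$ such that $T_{e_0}\neq0$. On $W\mathrm{e}^{\rho x}$ the operator $\nabla$ acts as $-\rho^rA$ plus terms of lower degree. So for $f,g\in\cK^m$, the part of degree $e_0+r$ of Equation \eqref{Tinv} is
\[ (\lambda+\mu)^rA\,T_{e_0}(f,g)=\lambda^r\,T_{e_0}(Af,g)+\mu^r\,T_{e_0}(f,Ag). \]
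This is an identity of bidifferential operators, as one sees by taking for $f$ and $g$ constant vectors multiplied by jet coordinates of high and widely separated orders. Write $T_{e_0}(f,g)=\sum_{k,l}\tau_{kl}(D_x^kf,D_x^lg)$ with bilinear maps $\tau_{kl}$. Let $\tau$ be a nonzero $\tau_{kl}$ with $k+l$ maximal. Comparing the coefficients of $(D_x^kf,D_x^lg)$ gives
\[ (\lambda+\mu)^rA\,\tau(\cdot,\cdot)-\lambda^r\tau(A\,\cdot,\cdot)-\mu^r\tau(\cdot,A\,\cdot)=0 . \]
The left hand side is a linear map applied to $\tau$. Its eigenvalues are
\[ a_1(\lambda+\mu)^r-a_2\lambda^r-a_3\mu^r, \]
where $a_1,a_2,a_3$ run over the eigenvalues of $A$ in an algebraic closure of $\cK$. Since $r\geq2$, the coefficient of $\lambda^{r-1}\mu$ in this polynomial is $ra_1\neq0$. So the linear map is invertible and $\tau=0$, which is a contradiction.
\end{proof}

Some hypothesis on the flows is needed in this argument, since every pre-symplectic operator is invariant under $w_t=w_x$. For scalar $w$ the hypothesis only asks for a flow of order at least two.

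As in \cite{VV}, a \emph{bi-symplectic structure} is a compatible pair of pre-symplectic operators, the first of them non-degenerate, such that each flow is Hamiltonian with respect to both. A Hamiltonian flow preserves the pre-symplectic form. So Theorems \ref{thm-ham}, \ref{thm-evol} and \ref{thm-pair} combine to give a variational description of these structures.

\begin{cor}\label{cor-pair}
For a hierarchy as in Theorem \ref{thm-pair} with at least two times, bi-symplectic structures correspond bijectively to pairs of classes of Lagrangian 2-forms, the first of which has a non-degenerate operator.
\end{cor}

\begin{example}
Consider two or more flows of the potential KdV hierarchy, among them $u_t=K=u_{xxx}+3u_x^2$, with $U$ the whole jet space. The pre-symplectic operators
\[ \cE_1=D_x,\qquad\cE_2=D_x^3+4u_xD_x+2u_{xx} \]
are known to be invariant \cite{D,VV}. We show that they span $H^0(\cS)$, using the symbolic method (see e.g.\ \cite{MN}).

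Let $\cE$ be invariant. Substitute $u=\varepsilon_1\mathrm{e}^{ax}+\varepsilon_2\mathrm{e}^{bx}$ and expand modulo $\varepsilon_1^2$ and $\varepsilon_2^2$:
\[ \cE\,\mathrm{e}^{cx}=\Big(s_0(c)+\varepsilon_1s_1(a,c)\mathrm{e}^{ax}+\varepsilon_2s_1(b,c)\mathrm{e}^{bx}+\varepsilon_1\varepsilon_2s_2(a,b,c)\mathrm{e}^{(a+b)x}\Big)\mathrm{e}^{cx}. \]
Here $s_0,s_1,s_2$ are polynomials. Since $\cE$ is skew-adjoint, $s_0(c)=c\,\phi(c)$ with $\phi$ even. We have $K'=D_x^3+6u_xD_x$. The coefficient of $\varepsilon_1$ in Equation \eqref{invariance} gives
\[ -3ac(a+c)s_1(a,c)+6ac\,s_0(a+c)-6a(a+c)s_0(c)=0, \]
hence $s_1(a,c)=2\phi(a+c)-2\phi(c)$. The coefficient of $\varepsilon_1\varepsilon_2$ gives
\begin{align*}
\tfrac12(a+b)(a+c)(b+c)\,s_2(a,b,c)&=ab\,s_1(a+b,c)+ac\,s_1(b,a+c)+bc\,s_1(a,b+c)\\
&\quad-(a+b+c)\big(a\,s_1(b,c)+b\,s_1(a,c)\big).
\end{align*}
At $c=-a$ this reduces to
\[ 0=b^2\big(\phi(a)-\phi(0)\big)-a^2\big(\phi(b)-\phi(0)\big). \]
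So $\phi(c)=\alpha+\beta c^2$ for some constants $\alpha,\beta$, and the invariant operator $\cE-\alpha\cE_1-\beta\cE_2$ vanishes at $u=0$. Suppose it has a leading term $fD_x^k$ with $f\neq0$. The coefficient of $D_x^{k+2}$ in Equation \eqref{invariance} is $-3D_xf$, so $f$ is constant. This contradicts its vanishing at $u=0$. Hence $\cE=\alpha\cE_1+\beta\cE_2$.

By Theorem \ref{thm-evol} we conclude that $\dim\fL^2=2$. Up to trivial forms, every Lagrangian 2-form for the potential KdV hierarchy is a linear combination of two forms with operators $\cE_1$ and $\cE_2$. In particular, the pair constructed in \cite{VV} cannot be extended by a third independent form.
\end{example}

\subsection{Comparison with related approaches}
\label{sec-compare}

For ordinary Lagrangians, which have degree $d=N$, the relation to pre-symplectic currents is part of the inverse problem of the calculus of variations. Khavkine \cite{K} lifts a current to a Lagrangian whose Euler-Lagrange equations are consequences of the given system, and the surjectivity argument in Theorem \ref{thm-class} follows the same idea. Druzhkov \cite{Dr} relates pre-symplectic structures to Lagrangians defined on the equation itself. Fels and Ya\c{s}ar \cite{FY} identify the symplectic operators of a single scalar evolution equation with a cohomology space of its bicomplex. Theorems \ref{thm-class} and \ref{thm-evol} are counterparts of these results for hierarchies and for all degrees $d<N$.

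The reduction of horizontal cohomology to the Lie algebra cohomology of the flows is also used by Yanagida \cite{Y}. He applies it to closed forms of vertical degree zero on the modified KdV hierarchy and its quantization. Such forms need not satisfy a variational principle, so they are different objects from those classified here.

The form $\bar\cL+\kappa\bar\Theta$ in the proof of Theorem \ref{thm-C} is, for $d=2$ and up to sign, the restriction of the Hamiltonian multiform of Caudrelier and Stoppato \cite{CS}. The two identities that lead to Equation \eqref{C} extend theirs to any degree. Theorem \ref{thm-evol} shows that their symplectic multiform and the instantaneous form $\omega$ of \cite{V} determine each other, modulo $\bd$-exact terms. The constants $C_k$ are analogous to the obstructions to homotopy moment maps in \cite{CFRZ}.

Finally, the use of leading symbols to rule out invariant multilinear operators goes back to Gessler \cite{G}. It was applied to local Hamiltonian operators in \cite{KKV}. The last step in the proof of Theorem \ref{thm-pair} adapts it to the torsion of a nonlocal operator.

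\section{Conclusions}

Every Lagrangian multiform, whatever its degree, makes the flows of its hierarchy Hamiltonian with respect to a pre-symplectic form. For evolutionary hierarchies this correspondence is exact: a class of Lagrangian $(n+1)$-forms is the same thing as an invariant pre-symplectic operator. Closedness is a stronger property than involutivity, and the difference is measured by the constants $C_3,\ldots,C_{n+2}$. Under the hypothesis of Theorem \ref{thm-pair}, a bi-symplectic structure is a pair of Lagrangian 2-forms, with no compatibility condition to check.

Our results concern local forms without explicit dependence on the independent variables, on a convex domain. For non-evolutionary hierarchies, Theorem \ref{thm-class} reduces the classification to a cohomology group that we have not computed. It would be interesting to do so for equations of KP type. We also leave open when compatibility is automatic for systems of hydrodynamic type, or for systems with a singular leading coefficient.

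\appendix
\section{Exactness in the variational bicomplex}
\label{sec-app}

The following is the standard exactness of the interior rows of the variational bicomplex \cite{A}. We include a proof because we use it with several rings of coefficients.

\begin{lemma}\label{lem-koszul}
Let $\mathcal B$ be a commutative $\R$-algebra with commuting derivations $D_1,\ldots,D_k$. Consider forms over $\mathcal B$ in the symbols $\d y_1,\ldots,\d y_k$ and $\delta v_I$, where $v$ has finitely many components and $I$ runs over all multi-indices in $y_1,\ldots,y_k$. Put $D_\mu\delta v_I=\delta v_{Iy_\mu}$ and $\d=\sum_\mu\d y_\mu\wedge D_\mu$. Then every $\d$-closed $(p,q)$-form with $p\geq1$ and $q<k$ is $\d$-exact.
\end{lemma}

\begin{proof}
Give $\delta v_{I_1}\wedge\cdots\wedge\delta v_{I_p}$ the weight $|I_1|+\cdots+|I_p|$. Then $\d=\d_0+\d_1$, where $\d_0$ differentiates the coefficients and preserves the weight, while $\d_1$ is $\mathcal B$-linear and raises the weight by one.

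For each choice of components, identify $\delta v_{I_1}\otimes\cdots\otimes\delta v_{I_p}$ with the monomial $\lambda_1^{I_1}\cdots\lambda_p^{I_p}$ in $pk$ variables $\lambda_{s\mu}$. Up to sign, $\d_1$ becomes exterior multiplication by $\sum_\mu(\lambda_{1\mu}+\cdots+\lambda_{p\mu})\,\d y_\mu$. This is the Koszul complex of $k$ independent linear forms in a polynomial ring, so it is exact in degrees $q<k$. Antisymmetrization in the $p$ factors commutes with $\d_1$, so the same holds for exterior forms.

Now let $\d\alpha=0$. The part of $\alpha$ of highest weight is $\d_1$-closed. So it equals $\d_1\beta$, where $\beta$ has weight one less, and it is zero if the highest weight is zero. The closed form $\alpha-\d\beta$ has lower weight, and we conclude by induction.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem-basic}]
Part (a) is the Poincar\'e lemma on a convex set, applied to the finitely many coordinates on which the form depends. Part (b) is Lemma \ref{lem-koszul}, where $\mathcal B$ is the algebra of functions modulo $\cI$.

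For the other parts we use $(z,e_I)$ as coordinates. The $e_I$ are unrestricted, so Taylor's formula shows that a function lies in $\cI$ if it vanishes at $e=0$, and in $\cI^2$ if its first derivatives vanish there too. This proves (d). For (c), write $\alpha=\sum\delta z\wedge\beta_z+\sum\delta e_I\wedge\alpha_I$. From $\bar\alpha=0$ we get $\beta_z\equiv0$, so we can take $\zeta=\sum e_I\alpha_I$.
\end{proof}

\begin{prop}[{cf.\ \cite{SV,SNC}}]\label{prop-critical}
Let $d<N$. A field is critical for $\cL\in\Lambda^{0,d}$ if and only if all coefficients of $\delta\d\cL$ vanish on it.
\end{prop}

\begin{proof}
Let $V$ be the prolongation of a variation of the field. If the field is critical, then for every embedded $(d+1)$-dimensional ball $B\subset M$ we have
\[ 0=\int_{\partial B}\iota_V\delta\cL=\int_B\iota_V\delta\d\cL . \]
Since $B$ and $V$ are arbitrary, the coefficients of $\delta\d\cL$ vanish. Conversely, if they vanish, then Lemma \ref{lem-koszul} with $\mathcal B=C^\infty(M)$ gives $\delta\cL=\d\Theta$ along the field. Hence $\int_\Gamma\iota_V\delta\cL=-\int_{\partial\Gamma}\iota_V\Theta$, which is zero if $V$ vanishes on $\partial\Gamma$.
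\end{proof}

\end{document}
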